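\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tC}{\tilde C}
\newcommand{\tJ}{\tilde J}
\newcommand{\vQ}{\widehat Q}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\xq}{\mathfrak{q}}
\newcommand{\Mod}{\mathsf{M}}
\newcommand{\Ab}{\mathsf{A}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\ksep}{k^{\mathrm{sep}}}
\DeclareMathOperator{\Jac}{Jac}
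\DeclareMathOperator{\Prym}{Prym}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\Trace}{Trace}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\title{A uniform equation for Prym varieties of genus four curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Prym variety of an \'etale double cover of a non-hyperelliptic genus four curve is geometrically the Jacobian of a genus three curve $X$. Bruin and Sert\"oz found equations for $X$ over fields of characteristic not two, outside a divisor in moduli. We remove both restrictions. If $Q$ is the quadric through the canonical curve, $x$ is a basis of differentials and $z$ is a basis of Prym differentials, then the quartic $F$ defining the canonical image of $X$ satisfies $F(z)=Q(dx)$. This holds for every such cover over every ring, and it determines $F$ on the whole of the missing divisor. We also extend the construction by cubic symmetroids to all rings and compute the twist relating the Prym variety to the Jacobian of $X$. Over a field, this settles every \'etale double cover of a smooth curve of genus four.
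\end{abstract}

\maketitle

\section{Introduction}

Let $C\subset\PP^3$ be a general complex canonical curve of genus four and let $Q$ be the quadric through it. Each of the $255$ connected \'etale double covers of $C$ has a three-dimensional Prym variety, which is the Jacobian of a plane quartic $X$. The classical way to find $X$ passes through a four-nodal cubic surface containing $C$, whose dual meets the dual of $Q$ in a singular model of $X$ (see \cite{Milne,Catanese}). Bruin and Sert\"oz \cite[Theorems 1.1 and 1.3]{BS} extended this construction to non-hyperelliptic curves over any field of characteristic not two, with the exception of one divisor in moduli. On that divisor, which consists of the \emph{odd} covers, the cubic surface contains $Q$ and determines neither $C$ nor $X$.

Here we give an equation for $X$ that has no exceptional divisor and is valid in every characteristic, indeed over every ring. It does not use the cubic surface. We also show that the classical construction survives in characteristic two and in families, and we determine exactly when the Prym variety is a Jacobian over the ground field.

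\subsection{Construction}

Let $R$ be a commutative ring and $S=\Spec R$. A \emph{cover} is an \'etale double cover $\pi\colon\tC\to C$ of smooth proper curves over $S$ with geometrically connected fibers, where $C$ has genus four. Except in Corollary~\ref{cor:fields} and Section~\ref{sec:hyp}, we assume that no geometric fiber of $C$ is hyperelliptic. Write $\iota$ for the involution of $\tC$ and $P=\Prym(\tC/C)$. Isomorphisms between Prym varieties and Jacobians are always understood to respect the principal polarizations.

The modules
\[
V=\HH^0(C,\omega_C),\qquad U=(1-\iota^*)\,\HH^0(\tC,\omega_{\tC})
\]
are locally free of ranks four and three. Our constructions are local on $S$, so we fix bases $x=(x_0,\dots,x_3)$ of $V$ and $z=(z_0,z_1,z_2)$ of $U$, and a generator $Q\in\Sym^2V$ of the module of quadrics containing $C\subset\PP^3=\PP V$. The differentials $z_i$ define the \emph{Prym-canonical map} $z\colon C\to\PP^2=\PP U$. We write $w=(w_0,w_1,w_2)$ for the coordinates on this plane.

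If $Q$ is a cone on a geometric fiber, its lines cut out a theta characteristic $\theta$. We call that fiber \emph{even} or \emph{odd} according to the parity of $h^0(\pi^*\theta)$. A geometric fiber is \emph{bielliptic} if $z$ has degree two onto a cubic. In characteristic not two these are the notions of \cite{BS}.

For a local generator $\nu$ of $\omega_C$ put
\[
Q(dx)=\nu^2\,Q\bigl(d(x_0/\nu),\dots,d(x_3/\nu)\bigr).
\]
Since $Q(x/\nu)$ and its differential vanish, this is independent of $\nu$. It defines an element of $\HH^0(\omega_C^{\otimes4})$, the image of $Q$ under the second Gaussian map. A quartic form in the $z_i$ is $\iota$-invariant, so it defines an element of the same module.

\begin{theorem}\label{thm:quartic}
There is exactly one way to attach a quartic form $F\in\Sym^4U$ to every pair $(\pi,Q)$ over every ring, compatibly with isomorphisms and base change, so that
\begin{equation}\label{eq:main}
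F(z)=Q(dx)\quad\text{in }\HH^0(C,\omega_C^{\otimes4}).
\end{equation}
It has the following properties.
\begin{enumerate}
\item On every geometric fiber, $P$ is the Jacobian of a smooth curve $X$ of genus three and $F=0$ is the canonical image of $X$. This is a smooth quartic if the fiber is not even, and twice a smooth conic if it is even.
\item If no fiber is even, then $P$ is a quadratic twist over $R$ of the Jacobian of the smooth plane quartic $X_F=\{F=0\}$.
\item If no fiber is bielliptic, then $F$ is the only solution of \eqref{eq:main}. An odd fiber is never bielliptic.
\end{enumerate}
\end{theorem}

\begin{remark}
Equation \eqref{eq:main} is a system of $21$ linear equations for the $15$ coefficients of $F$. Its right hand side does not depend on the cover, so the $255$ classical quartics are all expressions for a single differential on $C$. As $F$ depends linearly on $Q$, the construction glues over any base scheme.
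\end{remark}

The bielliptic covers, and the hyperelliptic curves $X$ belonging to even covers, are handled by the cubic surface. In order to include characteristic two we use quadratic forms in place of symmetric matrices. An element $\ca\in V\otimes\Sym^2U$ is a family of conics $\ca(x,w)=0$ in $\PP^2$, parametrized linearly by $\PP^3$. Its discriminant $\disc\ca$ is a cubic form in $x$. Write $\xq(w)=\ca(\,\cdot\,,w)\in V$ and let $\vQ$ be the dual of $Q$. Consider the linear conditions
\begin{equation}\label{eq:sym}
\ca(x,z)=0,\qquad \frac{\partial\ca}{\partial w_i}(x,z)=0\quad(i=0,1,2)\qquad\text{on }\tC.
\end{equation}
Let $B$ be the scheme of lines on $Q$. It is a smooth curve of genus zero over a finite flat double cover $\Delta\to S$, the scheme of rulings. If $2$ is invertible then $\Delta=\Spec R[\delta]/(\delta^2-\det Q)$.

\begin{theorem}\label{thm:sym}
Suppose that no fiber is odd. The solutions of \eqref{eq:sym} form an invertible module whose formation commutes with base change. A generator $\ca$, which we call a \emph{symmetrization}, has the following properties.
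\begin{enumerate}
\item $C$ is the complete intersection $Q=\disc\ca=0$, and $\vQ(\xq(w))$ is a unit multiple of $F$.
\item The conics parametrized by $C$ are pairs of distinct lines. The double cover $\tC_\ca\to C$ parametrizing these lines is the twist of $\tC$ by an \'etale double cover $Z\to S$.
\item The scheme
\[
X_\ca=\{(\Lambda,w)\in B\times\PP^2\mid \xq(w)\text{ vanishes on }\Lambda\}
\]
is a smooth curve of genus three over $\Delta$, and its Jacobian is $\Prym(\tC_\ca/C)\times_S\Delta$.
\end{enumerate}
\end{theorem}

\subsection{Reverse construction}

The forms $Q$ and $\ca$ are subject to no condition other than smoothness of $C$. They therefore parametrize, up to twist, all covers without odd fibers.

\begin{theorem}\label{thm:reverse}
Let $Q(x)$ be a quadratic form in four variables and $\ca(x,w)$ a form of bidegree $(1,2)$ over $R$, such that $C=\{Q=\disc\ca=0\}$ is a smooth curve over $R$. Then the conics parametrized by $C$ are pairs of distinct lines, and $\tC_\ca\to C$ is a cover without odd fibers. In a suitable basis of $U$, its symmetrization is $\ca$.
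\end{theorem}

\subsection{Twists}

Let $T$ be the $S$-scheme classifying smooth genus three curves together with an isomorphism from their Jacobian to $P$. It is a finite flat double cover of $S$, and $P$ is a Jacobian over $R$ precisely when $T$ has a section. For a scheme $Y$ with an involution, write $Y*Z$ for its twist by $Z$.

The rulings define a trigonal map $g\colon C\times_S\Delta\to B$. The norm of $\pi$ along $g$ is an \'etale double cover of $B$, which comes from an \'etale double cover $N\to\Delta$ (Section~\ref{sec:trigonal}). At a field-valued point of $\Delta$ it is computed as follows. If $\tC$ is given by $y^2=h$ or by $y^2+y=h$, then the norm is the constant extension given by $y^2=\Norm_g(h)$ or by $y^2+y=\Trace_g(h)$, in characteristic not two and two respectively.

\begin{theorem}\label{thm:twist}
\leavevmode
\begin{enumerate}
\item If no fiber is odd, then $T\simeq\Delta*Z$.
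\item If no fiber is even, then $T$ is \'etale over $S$, we have $T\times_S\Delta\simeq N$, and $P\simeq\Jac(X_F)*T$.
\end{enumerate}
\end{theorem}

\subsection{Stratification}

Table~\ref{tbl} shows which result computes $X$ on each stratum. Adding the hyperelliptic curves $C$, we obtain a complete answer over fields.

\begin{table}[ht]
\begin{tabular}{l||c|c||c|c}
stratum & $Q$ & $z(C)$ & $X$ & computed by\\ \hline
general & smooth & sextic & plane quartic & Theorem~\ref{thm:quartic} or \ref{thm:sym}\\
bielliptic, not even & smooth & cubic & plane quartic & Theorem~\ref{thm:sym}\\
even & cone & sextic or cubic & hyperelliptic & Theorem~\ref{thm:sym}\\
odd & cone & sextic & plane quartic & Theorem~\ref{thm:quartic}
\end{tabular}
\medskip
\caption{Covers of non-hyperelliptic curves, in any characteristic}\label{tbl}
\end{table}

\begin{corollary}\label{cor:fields}
Let $k$ be any field, $C/k$ any smooth proper geometrically connected curve of genus four, and $\tC\to C$ a geometrically connected \'etale double cover.
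\begin{enumerate}
\item If $C$ is not hyperelliptic and $Q$ is smooth, then $P$ is the twist of $\Jac(X_F)$ by $\Delta*Z$.
\item If the cover is odd, then $N$ descends uniquely to an \'etale double cover of $\Spec k$, and $P$ is the corresponding twist of $\Jac(X_F)$.
\item If the cover is even and the vertex of $Q$ is $k$-rational, then $\Delta$ has a $k$-point. The fiber $X$ of $X_\ca$ over it is hyperelliptic, and $P=\Jac(X*Z)$.
\item If the cover is even and the vertex is not $k$-rational, then $k$ is imperfect of characteristic two, and $P$ is not a Jacobian even over $\ksep$.
\item If $C$ is hyperelliptic, then $P=\Jac(C_1)\times\Jac(C_2)$ for two quotients $C_i$ of $\tC$ defined over $k$, of genera $(0,3)$ or $(1,2)$.
\end{enumerate}
In cases \textup{(a)} and \textup{(b)}, $P$ is a Jacobian over $k$ if and only if the stated twist is trivial.
\end{corollary}

\begin{remark}
Case (d) occurs, see Example~\ref{ex:imperfect}. Hyperelliptic curves $C$ are treated over fields only. Theorem~\ref{thm:quartic} cannot be extended to them: for some of their covers \eqref{eq:main} has no solution when $Q$ is a general quadric through the canonical image (Remark~\ref{rem:sharp}).
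\end{remark}

\subsection{Review of literature}

The closest earlier work is \cite{BS}, which builds on Catanese \cite{Catanese} and has since been applied by Hanselman, Pieper and Schiavone \cite{HPS}. For odd covers in characteristic not two, a separate description of $X$ through del Pezzo surfaces is given in \cite[\S2.3]{BS}; see also Vakil \cite{Vakil}. That description does not extend to neighboring covers, whereas \eqref{eq:main} holds across the odd divisor.

Like \cite{BS}, we rely on the trigonal construction of Recillas \cite{Recillas} and Donagi \cite{Donagi}, which we carry out over an arbitrary base. The description of the even and odd covers in terms of $X$ is known in characteristic not two \cite{BS,LNR}. The relation between quadruple covers and pencils of conics is that of Casnati and Ekedahl \cite{CE}, Bhargava \cite{Bhargava} and Wood \cite{Wood}. Mumford's theory of Prym varieties \cite{Mumford} was extended to arbitrary bases by Achter and Casalaina-Martin \cite{ACM}; characteristic two was treated independently by Ciurca \cite{Ciurca}.

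Equation \eqref{eq:main} has an antecedent in work of Izadi \cite[\S4]{Izadi} on complex curves of genus at least five. She computes the pullback to $\tC\times\tC$ of second order theta divisors on $P$ attached to pencils $L$ on $C$. In genus four the same computation, restricted to the graph of $\iota$, would match the divisors of the two sides of \eqref{eq:main} for a general cover. It assumes $h^0(\pi^*L)=2$, which fails precisely for odd covers.

The twist separating an abelian threefold from a Jacobian was introduced by Serre \cite{Serre}. Over a perfect field, Beauville and Ritzenthaler \cite{BR} identified it with the field of definition of the rulings of $Q$, for the covers obtained by intersecting two translates of the theta divisor. Theorem~\ref{thm:twist}(a) extends their result to all rings and across the even divisor, where $T$ ramifies. Corollary~\ref{cor:fields}(d) is an explicit form of the inseparability of the hyperelliptic Torelli map in characteristic two, found by Landesman \cite{Landesman}.

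\section{Background and notation}

We write $\Mod_g$ and $\Ab_g$ for the moduli stacks over $\ZZ$ of smooth curves and of principally polarized abelian varieties. A subscript, as in $C_\Delta$, denotes base change. A \emph{line pair} is a conic consisting geometrically of two distinct lines, and its \emph{vertex} is their intersection.

\subsection{Prym varieties and Jacobians}\label{sec:prym}

Let $\tJ=\Jac(\tC)$. The image $P$ of $1-\iota$ is an abelian subscheme of $\tJ$ of relative dimension three, and the polarization of $\tJ$ restricts to twice a principal polarization on $P$ \cite{Mumford}, \cite[Theorem A]{ACM}. This also holds for hyperelliptic $C$. Twisting $\tC$ by $Z$ replaces $P$ by $P*Z$, the involution on $P$ being $-1$.

After any base change the kernel of $1-\iota^*$ on $\HH^0(\omega_{\tC})$ is $V$. Hence $U$ is a direct summand of rank three whose formation commutes with base change. Pullback along $1-\iota\colon\tJ\to P$ identifies the cotangent space of $P$ with $U$.

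\begin{lemma}\label{lem:criterion}
Let $A$ be a principally polarized abelian scheme and $\psi\colon A\to\tJ$ a homomorphism with transpose $\psi^t\colon\tJ\to A$. If $\psi^t\psi=2$ and $\psi\psi^t=1-\iota$, then $\psi$ is an isomorphism from $A$ to $P$.
\end{lemma}
\begin{proof}
By the first equation $\psi^t$ is surjective, so by the second $\psi$ maps $A$ onto $P$. The first equation also says that the polarization of $\tJ$ pulls back to twice that of $A$. Thus $A\to P$ is an isogeny respecting principal polarizations, and it has degree one.
\end{proof}

We recall the precise Torelli theorem \cite{Serre}. Over an algebraically closed field, an isomorphism between Jacobians of genus three curves is induced, up to sign, by an isomorphism of the curves. The automorphisms of a curve act faithfully on its Jacobian, and one of them acts as $-1$ if and only if the curve is hyperelliptic.

The morphism $\Mod_3\to\Ab_3$ is therefore representable and quasi-finite. Its image is the open substack of geometrically indecomposable threefolds \cite{OU}. It is proper over that image by stable reduction \cite{DM}, since a stable curve whose Jacobian is an indecomposable abelian variety is smooth. Both stacks are smooth of relative dimension six over $\ZZ$, so the morphism is finite and flat onto its image. Counting points shows that it has degree two and is \'etale exactly at the non-hyperelliptic curves. By definition $T=S\times_{\Ab_3}\Mod_3$, and its involution changes the sign of the isomorphism.

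\subsection{Quadrics and conics}\label{sec:quadrics}

The geometric fibers of $Q$ are smooth quadrics or cones over smooth conics, and $C$ avoids the vertex. \'Etale locally on $S$ we may choose a section of the smooth locus of $Q$ and split off a hyperbolic plane. Then
\begin{equation}\label{eq:normal}
Q=x_0x_1+q(x_2,x_3),
\end{equation}
with $q$ non-zero on every fiber. Put $\Delta=\{q=0\}\subset\PP^1_S$. Locally on $\Delta$ we have $q=-ll'$, where $l$ cuts out the tautological root, and the lines
\[
sx_0=tl,\quad sl'=tx_1\qquad\bigl((s:t)\in\PP^1\bigr)
\]
identify $B$ with a $\PP^1$-bundle over $\Delta$. Indeed, on a line in $Q$ one of $x_0,x_1$ is non-zero, say $x_0$. The line is then spanned by vectors $(0,a,v)$ and $(1,b,v')$, where $v$ is a root of $q$, the vector $v'$ is arbitrary modulo $v$, and $a,b$ are determined by $v,v'$. This is the chart $t=1$, with $s=l(v')$.

Globally, $B\to\Delta\to S$ is the Stein factorization, and it commutes with base change. The formula $g=(l:x_0)=(x_1:l')$ defines a finite flat map $g\colon C_\Delta\to B$ of degree three, whose fiber over $\Lambda$ is $\Lambda\cap C$. It is separable on geometric fibers because $C$ is not rational.

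The dual form is $\vQ(h)=\frac12h^{\mathsf T}\adj(\Hess Q)h$, a polynomial with integer coefficients in $h$ and $Q$. For $Q=x_0x_3-x_1x_2$ it is $h_0h_3-h_1h_2$, and for $Q=x_0x_2-x_1^2$ it is $h_3^2$. So over an algebraically closed field, and for any given ruling, $\vQ(h)=0$ if and only if $h$ vanishes on a line of that ruling.

\begin{lemma}\label{lem:gauss}
Over an algebraically closed field, $Q(dx)\neq0$. If $Q$ is smooth and $C=\{Q=G=0\}$, then $Q(dx)$ is a constant multiple of $\vQ(\nabla G(x))$.
\end{lemma}
\begin{proof}
If $Q=x_0x_2-x_1^2$, then $Q(dx)=-x_0^2\,dt^2$ with $t=x_1/x_0$. If $Q=x_0x_3-x_1x_2$, write $x=(1,s,t,st)x_0$; then $Q(dx)=-x_0^2\,ds\,dt$. Neither vanishes, since $s$ and $t$ are trigonal maps.

In the second case let $\gamma(s,t)=G(1,s,t,st)$, and let $G_i$ be the partial derivatives of $G$ at $(1,s,t,st)$. By adjunction $x_0=c\,ds/\gamma_t=-c\,dt/\gamma_s$ for a constant $c\ne0$, so $Q(dx)=c^{-2}x_0^4\gamma_s\gamma_t$. Euler's relation $G_0+sG_1+tG_2+stG_3=0$ holds on $C$ and gives
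\[
\gamma_s\gamma_t=(G_1+tG_3)(G_2+sG_3)=G_1G_2-G_0G_3.\qedhere
\]
\end{proof}

The discriminant of a ternary form $\sum_{i\le j}a_{ij}w_iw_j$ is
\[
4a_{00}a_{11}a_{22}+a_{01}a_{02}a_{12}-a_{00}a_{12}^2-a_{11}a_{02}^2-a_{22}a_{01}^2.
\]
In every characteristic it vanishes exactly on the singular conics. Differentiating at $w_0^2$ and at $w_1w_2$ gives the following.

\begin{lemma}\label{lem:jacobi}
The differential of $\disc$ vanishes at the square of a linear form. At a line pair it is a non-zero multiple of evaluation at the vertex.\qed
\end{lemma}

\subsection{The trigonal construction}\label{sec:trigonal}

Let $Y\subset B\times_S\tC^{(3)}$ be the closed subscheme of pairs $(b,E)$, where $E$ is an effective relative divisor on $\tC$ satisfying
\[
E+\iota E=\pi^*g^*b.
\]
Since $g$ is finite, \'etale locally on $B$ the cover splits as $C_+\sqcup C_-$. Then $E$ is determined by $E_+=E\cap C_+$, which is an arbitrary subdivisor of $g^*b$. The subdivisors of degree one are the points of $g^*b$, and those of degree two are their complements. Sorting by the parity of $\deg E_+$, we find that \'etale locally on $B$
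\begin{equation}\label{eq:local}
Y\simeq(B\sqcup C_\Delta)\sqcup(B\sqcup C_\Delta).
\end{equation}
Exchanging $C_+$ and $C_-$ over an open and closed part of $C_\Delta$ of degree $d$ changes every $\deg E_+$ by $d$ modulo two. So the partition of $Y$ into two halves is independent of the splitting, and the halves form an \'etale double cover of $B$. The geometric fibers of $B\to\Delta$ are simply connected, so this cover is $B\times_\Delta N$ for an \'etale double cover $N\to\Delta$. If $\tC$ is given by $y^2=h$ or $y^2+y=h$, the halves are distinguished by the product or the sum of the values of $y$ on $E$. This gives the formulas in the introduction.

We write $X$ for $Y$ regarded as a scheme over $N$, and $f\colon X\to B\times_\Delta N$ for the map of degree four. By \eqref{eq:local}, $X$ is smooth and proper over $N$. Moreover, on a geometric fiber:
\begin{itemize}
\item every fiber of $f$ contains a reduced point;
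\item the differents of $f$ and $g$ have the same degree $12$, so $\deg\omega_X=4$;
\item if $b$ is general, with $f^*b=\xi_0+\dots+\xi_3$ and corresponding divisors $E_{\xi_i}$, then the six points of $\pi^*g^*b$ are $p_{ij}=E_{\xi_i}\cap E_{\xi_j}$, and $\iota p_{01}=p_{23}$.
\end{itemize}
Up to here we have not used that $\tC$ is connected. For the split cover we would get $X=B\sqcup C$.

\begin{proposition}\label{prop:trigonal}
$X$ is a curve of genus three over $N$ with geometrically connected fibers, and $\xi\mapsto E_\xi$ induces an isomorphism $\psi\colon\Jac(X)\to P_N$. The map $E\mapsto\iota E$ covers the involution of $N$ over $\Delta$ and changes $\psi$ into $-\psi$.
\end{proposition}
\begin{proof}
On a geometric fiber, the monodromy of $f$ is transitive on the pairs $\{\xi_i,\xi_j\}$, because $\tC$ is connected. It is therefore transitive on the $\xi_i$, and the fiber is connected of genus three.

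The universal divisor in $X\times_N\tC_N$ contains no fiber of the projection to $\tC_N$. So it is also a flat family $p\mapsto D_p$ of divisors of degree two on $X$, with $D_{p_{ij}}=\xi_i+\xi_j$, and this family induces $\psi^t$. For general $b$ we have
\[
D_{p_{01}}+D_{p_{02}}+D_{p_{03}}=2\xi_0+f^*b,\qquad E_{\xi_0}+E_{\xi_1}=p_{01}-\iota p_{01}+\pi^*g^*b.
\]
Hence $\psi^t\psi=2$ and $\psi\psi^t=1-\iota$ on geometric fibers, and over $N$ by rigidity. Apply Lemma~\ref{lem:criterion}. Finally, $\iota$ replaces $\deg E_+$ by $3-\deg E_+$ and acts as $-1$ on $P$.
\end{proof}

Through $\psi$ we identify $\HH^0(\omega_X)$ with $U$ and regard the canonical map as a morphism $\kappa\colon X\to\PP^2$. It is invariant under $E\mapsto\iota E$. The identification is pullback by $\psi^t$, so it sends a differential $\alpha$ on $X$ to the differential on $\tC$ given by
\begin{equation}\label{eq:trace}
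p_{01}\longmapsto\alpha(\xi_0)+\alpha(\xi_1).
\end{equation}

\section{The Prym-canonical map}\label{sec:geom}

In this section the base is an algebraically closed field $k$ of any characteristic. We fix a $k$-point of $N$. Thus $B\simeq\PP^1$ now denotes a single ruling and $X$ is a curve over $k$. Put $L=g^*\co_B(1)$ and $\cl=f^*\co_B(1)$.

The curve $\tC$ is not hyperelliptic, since a hyperelliptic involution would descend to $C$. By Clifford's theorem, a line bundle of degree six on $\tC$ has at most three independent sections. Also, for each $p\in\tC$ some differential vanishes at $\iota p$ but not at $p$. So the $z_i$ have no common zero, and $z\colon C\to\PP^2$ is a non-degenerate morphism with $\deg z^*\co(1)=6$.

\begin{theorem}\label{thm:geom}
The cover is odd if and only if $\cl\simeq\omega_X$, and even if and only if $X$ is hyperelliptic. The map $z$ is either birational onto a sextic or of degree two onto a cubic. For an odd cover it is birational.
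\end{theorem}

We treat the two possibilities for $\cl$ separately and then deduce the theorem.

\subsection{The odd case}

\begin{proposition}\label{prop:odd}
If $\cl\simeq\omega_X$, then $X$ is not hyperelliptic, the cover is odd, and $z$ is birational onto its image.
\end{proposition}
\begin{proof}
If $X$ were hyperelliptic, $f$ would factor through a map $\kappa(X)\to B$ of degree two. Such a map has a non-reduced fiber, over which $f$ would have no reduced point. So $X$ is a plane quartic and $f$ is the projection from a point outside it. In affine coordinates $f=t$ and $X$ is given by
\[
\Phi(t,y)=y^4+a_1(t)y^3+\dots+a_4(t)=0,\qquad\deg a_i\le i.
\]
Let $y_i=y(\xi_i)$. The assignment $p_{01}\mapsto y_0+y_1$ is a section of $\pi^*L$. It does not come from $B$, since $y_1\ne y_2$. Hence $h^0(\pi^*L)=3$. Similarly $u=y_0y_1+y_2y_3$ is a section of $L^{\otimes2}$ that does not come from $B$, since its values at $p_{01}$ and $p_{02}$ differ by $(y_0-y_3)(y_1-y_2)$. Hence $h^0(L^{\otimes2})\geq4$ and $L^{\otimes2}\simeq\omega_C$. So $Q$ is a cone and the cover is odd.

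Define functions on $\tC$ by
\[
\eta=y_0+y_1-y_2-y_3,\qquad\mu=y_0y_1-y_2y_3,\qquad\rho=\prod_{i=0,1}(y_i-y_2)(y_i-y_3).
\]
For $i=0,1$ we have $(y_i-y_2)(y_i-y_3)=\eta y_i-\mu$. Applying \eqref{eq:trace} to the basis $(1,t,y)\,dt/\Phi_y$ gives
\begin{equation}\label{eq:oddz}
z=-(\eta,\ \eta t,\ \mu)\,\frac{dt}{\rho}.
\end{equation}
In particular $\eta\neq0$, and the function field of $z(C)$ is $k(t,\mu/\eta)$. If this is not $k(C)$, then $\mu/\eta\in k(t)$. Subtracting $\mu/\eta$ from all the $y_i$, we may then assume that $\mu$ and its conjugates vanish:
\[
y_0y_1=y_2y_3,\qquad y_0y_2=y_1y_3,\qquad y_0y_3=y_1y_2.
\]
Taking differences gives $(y_0+y_3)(y_1-y_2)=(y_0+y_2)(y_1-y_3)=0$. This is impossible, as the $y_i$ are distinct.
\end{proof}

\begin{remark}
In this case one can check \eqref{eq:main} by hand. The curve $C$ is the cubic resolvent of $\Phi$, whose derivative with respect to $u$ is $\rho$. So we may take $x=(1,t,t^2,u)\,dt/\rho$ and $Q=x_1^2-x_0x_2$, which gives $Q(dx)=dt^4/\rho^2$. By \eqref{eq:oddz} the homogenization of $\Phi$ takes at $z$ the value $\prod_{i=0}^3(\mu-\eta y_i)\,dt^4/\rho^4=dt^4/\rho^2$.
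\end{remark}

\subsection{The remaining cases}

\begin{proposition}\label{prop:nonodd}
Suppose $\cl\not\simeq\omega_X$.
\begin{enumerate}
\item We have $h^0(\pi^*L)=2$.
\item For every $p\in\tC$ the scheme $\kappa(D_p)$ spans a line $\ell_p$, and $\ell_p+\ell_{\iota p}$ is a line pair with vertex $z(p)$.
\item There is a form $\ca\in V\otimes\Sym^2U$ with $C=\{Q=\disc\ca=0\}$ whose conic at $\pi(p)$ is $\ell_p+\ell_{\iota p}$. The map $(f,\kappa)$ identifies $X$ with $X_\ca\subset B\times\PP^2$. The quadric $Q$ is a cone if and only if $X$ is hyperelliptic.
\item The form $\ca$ spans the space of solutions of \eqref{eq:sym}. The pullback $M$ of $\co(1)$ under the map $p\mapsto\ell_p$ to the dual plane has degree six.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Let $\alpha$ be a differential on $\tC$ vanishing on $\pi^*g^*b$, for a general $b$. Then $\psi^*\alpha$ vanishes on $f^*b$, so it is zero. Therefore $(1-\iota^*)\alpha=(\psi^t)^*\psi^*\alpha=0$ and $\alpha$ comes from $C$. By Riemann--Roch,
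\[
h^0(\pi^*L)=h^0(\omega_{\tC}\otimes\pi^*L^{-1})=h^0(\omega_C\otimes L^{-1})=2.
\]

(b) The pencil $|\cl|$ is complete and has no base points, so $h^0(D)=1$ for every proper effective subdivisor $D$ of a fiber $f^*b$. By Riemann--Roch $h^0(\omega_X(-D))=3-\deg D$. Thus $\kappa$ embeds $f^*b$ in $\PP^2$, and no line meets the image in length three. Since $D_p+D_{\iota p}$ is a fiber of $f$, the lines $\ell_p$ and $\ell_{\iota p}$ are well defined and distinct. By \eqref{eq:trace} the point $z(p)=z(\iota p)$ lies on both for general $p$, hence for all $p$.

(c) Two distinct conics through $\kappa(f^*b)$ have no common line. Otherwise the subscheme of $\kappa(f^*b)$ residual to that line, which has length at least two, would lie on two distinct lines. So $\kappa(f^*b)$ is the complete intersection of a pencil of conics, and we get an exact sequence of vector bundles on $B$:
\[
0\to\cg\to\Sym^2U\otimes\co_B\to f_*\omega_X^{\otimes2}\to0.
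\]
The bundle $\cg$ has rank two and $\chi(\cg)=6-6=0$, so its degree is $-2$. Its summands have degree at most zero, and its sections are the conics containing $\kappa(X)$. Hence $\cg\simeq\co(-1)^2$ if $X$ is not hyperelliptic and $\cg\simeq\co\oplus\co(-2)$ if it is.

Let $\Sigma\to B$ be the ruled surface of lines in $\cg$, let $H$ be the class of $\co_\Sigma(1)$ and $\phi$ that of a fiber. Then $H^2=2$ and $K_\Sigma=-2H$. The system $|H|$ maps $\Sigma$ birationally onto a smooth quadric in the first case and onto a cone in the second. The tautological conic is an element $\ca\in\HH^0(\Sigma,H)\otimes\Sym^2U$, and $\disc\ca$ is a non-zero section of $3H$.

The map $\pi(p)\mapsto\ell_p+\ell_{\iota p}$ sends $C$ into $\{\disc\ca=0\}\subset\Sigma$. Over a general $b$ it is a bijection onto the three line pairs through four points. So its image is birational to $C$ and has class $3H-n\phi$ for some $n\geq0$. This class has arithmetic genus $4-2n$. We conclude that $n=0$ and that $C$ maps isomorphically onto $\{\disc\ca=0\}$.

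Adjunction gives $\omega_C\simeq\co_\Sigma(1)|_C$ and $\HH^0(\Sigma,H)\simeq V$. The image of $\Sigma$ is therefore $Q$, and the fibers of $\Sigma$ map to the lines of the ruling $B$. The fiber of $X_\ca$ over $b$ is the base scheme of the pencil $\cg_b$, which is $\kappa(f^*b)$. As $X$ is flat over $B$, the map $X\to X_\ca$ is an isomorphism.

(d) Let $\ck\subset U\otimes\co_C$ be the rank two bundle of linear forms vanishing at $z$. The solutions of \eqref{eq:sym} are the sections of $\Sym^2\ck\otimes\omega_C$, and $\ca$ is one of them. By (b) we have $\pi^*\ck=M^{-1}\oplus\iota^*M^{-1}$. Taking determinants gives $M\otimes\iota^*M\simeq\omega_{\tC}$. So $\deg M=6$ and
\[
\pi^*(\Sym^2\ck\otimes\omega_C)\simeq\co\oplus(M\otimes\iota^*M^{-1})\oplus(\iota^*M\otimes M^{-1}).
\]
It suffices to show that $M\not\simeq\iota^*M$. The six lines $\ell_{p_{ij}}$ are not concurrent and $h^0(M)\le3$, so $p\mapsto\ell_p$ is given by the complete system $|M|$. If $M\simeq\iota^*M$, then $\ell_{\iota p}=\sigma\ell_p$ for a linear automorphism $\sigma$ of $U$. We can scale it so that $\sigma^2=1$ and $\sigma-1$ has rank at most one. Since $\ell_p\neq\ell_{\iota p}$, the image of $\sigma-1$ is then spanned by a non-zero linear form vanishing at $z(p)$ for every $p$. This contradicts the independence of the $z_i$.
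\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geom}]
In view of Propositions~\ref{prop:odd} and \ref{prop:nonodd}, it remains to show that $z(C)$ is not a conic when the cover is not odd. If it were, $z$ would be a trigonal map, so it would agree with $g$ for a suitable choice of ruling. But the three line pairs through $\kappa(f^*b)$ have distinct vertices for general $b$, so $z$ is not constant on $g^*b$.
\end{proof}

\section{Constructing the genus three curve}\label{sec:construct}

We return to an arbitrary ring and prove Theorems~\ref{thm:quartic}, \ref{thm:sym} and \ref{thm:twist}.

\subsection{Strategy of proof}

A cover is a curve of genus seven with a free involution, so covers form an algebraic stack. This stack is \'etale over $\Mod_4$ in every characteristic, because \'etale covers deform uniquely. By Theorem~\ref{thm:geom} the odd locus and the even locus are closed.

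Call a cover \emph{versal} if $S$ is connected and $S\to\Mod_4$ is smooth. Every pair $(\pi,Q)$ is \'etale locally a pullback of a versal one. Our constructions are canonical, so it is enough to carry them out for versal covers, descend them to the stack, and pull back.

For a versal cover, $S$ is integral and smooth over $\ZZ$. The quadric is smooth at the generic points of all fibers of $S\to\Spec\ZZ$. The geometric generic fiber of $C$ has no non-trivial automorphisms, so it is not bielliptic. The scheme $N$ is flat and generically \'etale over $S$, hence reduced. It follows that $X$ and $\tC_N$ are reduced. This allows us to pass from the geometric fibers studied in Section~\ref{sec:geom} to the whole family.

\subsection{The symmetrization}\label{sec:symproof}

Let the cover be versal without odd fibers. We prove Theorem~\ref{thm:sym}, leaving the comparison with $F$ to Section~\ref{sec:quarticproof}.

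The solutions of \eqref{eq:sym} are the sections of the vector bundle $\Sym^2\ck\otimes\omega_C$, which has $h^0=1$ on every fiber by Proposition~\ref{prop:nonodd}. As $S$ is reduced, Grauert's theorem shows that they form an invertible module, compatibly with arbitrary base change. Let $\ca$ be a generator. The inclusion $C\subset\{Q=\disc\ca=0\}$ is an equality on fibers and $C$ is flat, so it is an equality.

The section $\ca$ is a binary quadratic form on the $\PP^1$-bundle over $C$ of lines through $z$. It has two distinct roots at every point, so its zero scheme $\tC_\ca$ is an \'etale double cover of $C$. On geometric fibers $p\mapsto\ell_p$ is an isomorphism $\tC\to\tC_\ca$. Hence the scheme $Z$ of $C$-isomorphisms $\tC\to\tC_\ca$ is an \'etale double cover of $S$, and $\tC_\ca=\tC*Z$.

Over $N$ we have the morphisms $p\mapsto(\pi(p),\ell_p)$ and $(f,\kappa)$. Their sources are reduced, so by Proposition~\ref{prop:nonodd} they factor as
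\[
\tC_N\to(\tC_\ca)_N,\qquad X\to X_\ca\times_\Delta N.
\]
Both are isomorphisms on geometric fibers and have flat source, so both are isomorphisms. The first defines a morphism $N\to\Delta\times_SZ$. The involution of $N$ replaces $\ell_p$ by $\ell_{\iota p}$, so this is an equivariant map of \'etale double covers of $\Delta$. Therefore
\begin{equation}\label{eq:N}
N=\Delta\times_SZ,\qquad X=X_\ca\times_SZ.
\end{equation}
In particular $X_\ca$ is a smooth curve of genus three over $\Delta$. The involution of $Z$ changes the sign of $\psi$ by Proposition~\ref{prop:trigonal}. So $\psi$ descends to an isomorphism from $\Jac(X_\ca)$ to $(P*Z)_\Delta=\Prym(\tC_\ca/C)_\Delta$.

\subsection{The quartic}\label{sec:quarticproof}

Now let the cover be versal, with no condition on the fibers. The sheaf $\kappa_*\co_X$ on $\PP^2_N$ is flat over $N$, and its fibers are Cohen--Macaulay of dimension one. Locally it is thus the cokernel of a square matrix which is injective on every fiber. The determinants of these matrices define a relative divisor $\overline X\subset\PP^2_N$, whose geometric fibers are the cycles $\kappa_*[X]$ of degree four. Locally on $N$ it is cut out by a quartic form $F_0$.

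\begin{lemma}\label{lem:key}
The sections $F_0(z)$ and $Q(dx)$ differ by a unit on $N$.
\end{lemma}
\begin{proof}
Neither section vanishes on any geometric fiber. For $Q(dx)$ this is Lemma~\ref{lem:gauss}. For $F_0(z)$, note that $z(C)$ is an irreducible curve of degree six or three by Theorem~\ref{thm:geom}, while $\kappa(X)$ is irreducible of degree four or two. As $N$ is reduced, it now suffices to show that the two sections are proportional at its geometric generic points.

There $Q$ is smooth and Proposition~\ref{prop:nonodd} applies. The quartic $\vQ(\xq(w))$ vanishes exactly when $\xq(w)$ vanishes on a line of the ruling, that is, on the image $\kappa(X)$ of $X_\ca$. So it is a non-zero multiple of $F_0$. Let $G=\disc\ca$. The conic at a point of $C$ is a line pair with vertex $z$, and $\nabla G$ has no zero on $C$. By Lemma~\ref{lem:jacobi}, $\xq(z)$ and $\nabla G(x)$ are nowhere vanishing sections of $V\otimes\omega_C^{\otimes2}$ that are proportional at every point. They differ by a constant, and Lemma~\ref{lem:gauss} finishes the proof.
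\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quartic}]
By Lemma~\ref{lem:key}, $\overline X$ has a unique equation $F\in\Sym^4U\otimes\co(N)$ with $F(z)=Q(dx)$. The multiplication map
\[
m\colon\Sym^4U\to\HH^0(\omega_C^{\otimes4})
\]
is injective over a versal base, since $z(C)$ is a sextic on the generic fiber. It stays injective after tensoring with the projective module $\co(N)/R$. As $m(F)=Q(dx)$ is defined over $R$, the class of $F$ in $\Sym^4U\otimes(\co(N)/R)$ is zero. Thus $F\in\Sym^4U$.

Over a versal base $F$ is the only solution of \eqref{eq:main}. These solutions therefore descend to the stack of pairs $(\pi,Q)$, and pulling back defines $F$ over every ring. Any rule compatible with base change agrees with this one on versal covers, hence on all covers.

By construction $X_F\times_SN=\overline X$ over every base. Part (a) now follows from Proposition~\ref{prop:trigonal} and Theorem~\ref{thm:geom}. If no fiber is bielliptic, then $m$ is injective on every fiber and hence injective. With Theorem~\ref{thm:geom} this gives (c). Part (b) is contained in Theorem~\ref{thm:twist}(b), proved below.
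\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:sym}]
Let the cover be versal without odd fibers. On every geometric fiber $\vQ(\xq(w))$ has zero set $\kappa(X)$, so it is not the zero form. The same holds for $F$. The two forms are proportional at the generic point of $S$, so they differ by a unit.
\end{proof}

\subsection{The twist}

By Proposition~\ref{prop:trigonal} and Section~\ref{sec:prym}, $T$ is a finite flat double cover of $S$, and $(X,\psi)$ defines a morphism $N\to T$ commuting with the involutions.

\begin{proof}[Proof of Theorem~\ref{thm:twist}(b)]
No geometric fiber of $X$ is hyperelliptic, so $T$ is \'etale over $S$. The map $N\to T\times_S\Delta$ is an equivariant map of \'etale double covers of $\Delta$, hence an isomorphism. The universal curve over $T$ is canonically embedded in $\PP^2_T$. It equals $X_F\times_ST$, because this holds after the faithfully flat base change $N\to T$. We obtain an isomorphism $\Jac(X_F)_T\to P_T$ whose sign is changed by the involution of $T$. It descends to an isomorphism $\Jac(X_F)*T\to P$.
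\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twist}(a)]
We may assume that the cover is versal. By \eqref{eq:N} the map $N\to T$ induces a map $\Delta\to T*Z$. We must show that this is an isomorphism commuting with the involutions. After an \'etale base change we may assume that $Z$ is split and $\tC=\tC_\ca$.

Consider first the geometric generic fiber, where the assertion is essentially that of \cite{BR}. The quadric is smooth, and $\kappa$ identifies the curves belonging to the two rulings with $X_F$. We get two isomorphisms $\psi_1,\psi_2\colon\Jac(X_F)\to P$. For general $w\in X_F$ the plane $\xq(w)$ meets $Q$ in two lines $\Lambda_1,\Lambda_2$. The map $\psi_i$ is induced by the divisor $E_i(w)$ consisting of the three points $p$ over $\Lambda_i\cap C$ with $w\in\ell_p$. As $w$ varies, the point $\Lambda_1\cap\Lambda_2$ traces a curve of geometric genus at most three, so in general it is not on $C$. Then $E_1(w)+E_2(w)$ consists of six distinct points $p$ with $w\in\ell_p$. By Proposition~\ref{prop:nonodd}(d) it lies in the fixed linear system $|M|$. Hence $\psi_2=-\psi_1$. As $X_F$ is not hyperelliptic, the two rulings map to the two different points of $T$.

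Thus $\Delta\to T$ is finite, commutes with the involutions, and is an isomorphism over the generic point of $S$. It remains to show that $T$ is normal. It is finite and flat over a regular scheme, hence Cohen--Macaulay, and we only need to check points of codimension one. Such a point of positive residue characteristic lies over a generic point of a fiber of $S\to\Spec\ZZ$. There $Q$ is smooth and $T\to S$ is \'etale. In characteristic zero the codifferential of the Prym map is the multiplication map $\Sym^2U\to\HH^0(\omega_C^{\otimes2})$ \cite[Proposition 7.5]{Beauville}, which is injective by Theorem~\ref{thm:geom}. So $S\to\Ab_3$ is smooth in characteristic zero, and so is its base change $T\to\Mod_3$. In both cases $T$ is regular at the given point.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fields}]
Part (a) is immediate from Theorem~\ref{thm:twist}. If $Q$ is geometrically a cone, then $\Delta$ has a single geometric point, so \'etale covers of $\Delta$ and of $\Spec k$ correspond. This gives (b). In both cases the twist is $T$, which proves the last sentence of the corollary.

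Suppose the cover is even. The normal form \eqref{eq:normal} over $\ksep$ shows that the vertex is defined over $\ksep$ if and only if $\Delta$ has a $\ksep$-point. Both points are unique, so they are then defined over $k$. In that case (c) follows from Theorem~\ref{thm:sym}, since the hyperelliptic involution acts as $-1$ on $\Jac(X)$. Otherwise $\Delta$ is the spectrum of an inseparable quadratic field extension and $T=\Delta*Z$ has no $\ksep$-point. This is (d). Part (e) is Proposition~\ref{prop:hyp}.
\end{proof}

\section{Reverse construction from pairs of forms}

\begin{proof}[Proof of Theorem~\ref{thm:reverse}]
The curve $C$ is a canonical curve of genus four, and we identify $\co_C(1)$ with $\omega_C$ by adjunction. The gradient of $G=\disc\ca$ has no zero on $C$. By Lemma~\ref{lem:jacobi} the conics parametrized by $C$ are line pairs, so $\tC_\ca\to C$ is an \'etale double cover.

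Suppose first that $R$ is an algebraically closed field, and let $B$ be one ruling. Its tautological rank two bundle $\cg$ has degree $-2$, and $X_\ca\subset B\times\PP^2$ is the zero scheme of a section of $\cg^\vee\boxtimes\co(2)$. Since $C$ contains no line, the pencil of conics parametrized by any $\Lambda\in B$ contains both a smooth conic and a line pair. So $X_\ca$ is finite over $B$ and is a local complete intersection curve. By adjunction its dualizing sheaf is the pullback of $\co_{\PP^2}(1)$, and a Chern class computation shows that this has degree four. Thus $\chi(\co_{X_\ca})=-2$.

For general $\Lambda$ the form $G|_\Lambda$ has three simple roots. By Lemma~\ref{lem:jacobi}, none of the three vertices is a base point of the pencil. The base scheme thus consists of four distinct points, no three collinear, and the six points of $\tC_\ca$ over $\Lambda$ are the lines joining them. In particular $X_\ca$ is reduced.

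The three lines through a base point form a divisor $E$ as in Section~\ref{sec:trigonal}. Any two of these four divisors have exactly one point in common, so they make up one half of the fiber of $Y$. Hence the normalization of $X_\ca$ is the curve $X$ of the trigonal construction. Since $\chi(\co_X)=-2$ as well, we get $X=X_\ca$.

Now $\omega_X$ is globally generated, so $X\not\simeq B\sqcup C$. Therefore $\tC_\ca$ is connected and $X$ is connected of genus three. The projection $X\to\PP^2$ is non-degenerate, so it is the canonical map. The general fiber of $f$ is not collinear, so the cover is not odd. By Proposition~\ref{prop:nonodd}(b), the map sending a point of $C$ to the vertex of its conic is the Prym-canonical map.

Let $R$ be arbitrary again. Locally on $\tC_\ca$ we can factor $\ca=\ell\,\ell'$, where $\ell$ defines the tautological line. The tensor $\ell\otimes\ell'$ is a globally defined $3\times3$ matrix of differentials, and $\iota$ transposes it. The vertex has coordinates $\ell_i\ell'_j-\ell_j\ell'_i=(1-\iota^*)(\ell_i\ell'_j)$, which lie in $U$. By the case of a field they are independent on every geometric fiber, so they form a basis $z$ of $U$. In this basis $\ca$ satisfies \eqref{eq:sym}. It is non-zero on every fiber, so it generates the module of solutions.
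\end{proof}

\begin{example}\label{ex:imperfect}
Let $k=\mathbb{F}_2(\tau)$ and put
\begin{align*}
Q&=x_3(x_0+x_3)+x_1^2+\tau x_2^2,\\
\ca&=x_2w_0^2+x_1w_1^2+x_2w_2^2+x_0w_1w_2+x_1w_0w_2+x_2w_0w_1.
\end{align*}
Then $G=\disc\ca=x_0x_1x_2+x_0^2x_2+x_1^3+x_2^3$ defines a cone over a smooth plane cubic, with vertex outside $Q$. We have $dQ=x_3\,dx_0+x_0\,dx_3$, which is independent of $dG$ where $x_0\neq0$. At the points of $C$ with $x_0=0$ we have $x_1^3=x_2^3\neq0$. There $x_3^2=x_1^2+\tau x_2^2\ne0$ and $\partial G/\partial x_1=x_1^2\neq0$. So $C$ is smooth and $\tC_\ca$ is an even cover, with $T=\Delta=\Spec k(\sqrt\tau)$. Its Prym variety is a hyperelliptic Jacobian over $k(\sqrt\tau)$, but it is not a Jacobian over any separable extension of $k$.
\end{example}

\section{Hyperelliptic curves of genus four}\label{sec:hyp}

The following result is due to Mumford \cite{Mumford} over algebraically closed fields of characteristic not two. We include an argument that works over every field.

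\begin{proposition}\label{prop:hyp}
Let $C$ be a hyperelliptic curve of genus four over a field $k$ and let $\tC\to C$ be a geometrically connected \'etale double cover. The hyperelliptic involution lifts to two involutions $\sigma_1,\sigma_2$ of $\tC$ defined over $k$. With $C_i=\tC/\sigma_i$ we have $P\simeq\Jac(C_1)\times\Jac(C_2)$.
\end{proposition}
\begin{proof}
Work first over $\ksep$. The hyperelliptic involution acts as $-1$ on the Jacobian, hence trivially on $\HH^1(C,\ZZ/2)$. So it lifts, and $\tC\to\PP^1$ is Galois of degree four. If the group were cyclic, its only involution $\iota$ would lie in every non-trivial stabilizer, and $\tC\to\PP^1$ would be \'etale. So the group is a Klein group $\{1,\iota,\sigma_1,\sigma_2\}$, and the sum of its elements is zero on $\tJ$.

Let $\psi\colon\Jac(C_1)\times\Jac(C_2)\to\tJ$ be the sum of the pullback maps. Then $\psi^t\psi=2$, because the mixed terms factor through the Jacobian of $\PP^1$. Also $\psi\psi^t=2+\sigma_1+\sigma_2=1-\iota$. By Lemma~\ref{lem:criterion}, $\psi$ is an isomorphism onto $P$. The genera of the $C_i$ add up to three, so they are different. Hence the Galois group of $k$ fixes each $\sigma_i$, and $\psi$ is defined over $k$.
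\end{proof}

\begin{remark}\label{rem:sharp}
In characteristic not two, let $C$ be given by $y^2=f_2(t)f_8(t)$ with $\deg f_i=i$, and let $\tC$ be obtained by adjoining $\sqrt{f_2}$. We may take $x=(1,t,t^2,t^3)\,dt/y$ and $z=(1,t,t^2)\,dt/\sqrt{f_8}$. The canonical image of $C$ lies on a net of quadrics. For $Q$ in this net we have $Q(dx)=h(t)\,dt^4/y^2$, and $Q\mapsto h$ is a bijection onto the polynomials of degree at most two. Equation \eqref{eq:main} becomes
\[
f_2(t)\,F(1,t,t^2)=h(t)\,f_8(t).
\]
It is solvable only when $h$ is proportional to $f_2$, so it singles out one quadric of the net. For that quadric it still finds the genus three curve $y^2=f_8(t)$ up to twist, as the double cover of the conic $z(C)$ branched along $F=0$.
\end{remark}

\end{document}
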